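# A Short Proof of the Characterization of Twisted Group Algebras with an $FC$-Group of Units

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of V. Bovdi's characterization of the infinite twisted group algebras $K_\lambda G$ whose units form an $FC$-group. One commutation lemma yields a single criterion, valid over every field, from which the three cases of the characterization follow. The same lemma shows that the torsion subgroup of the $FC$-center of $U(K_\lambda G)$ is always abelian.

## 1. Introduction

Fix a field $K$, a group $G$ acting trivially on it, and a normalized $2$-cocycle $\lambda:G\times G\to U(K)$. The twisted group algebra $R=K_\lambda G$ has a $K$-basis $\{u_g\mid g\in G\}$ with
$$u_gu_h=\lambda_{g,h}u_{gh},\qquad u_1=1 .$$
Its group of units $U$ contains $\overline G=\{\kappa u_g\mid \kappa\in U(K),\ g\in G\}$. The units with finite conjugacy class form a subgroup $\Delta U$, the $FC$-center of $U$, and $U$ is an $FC$-group when $\Delta U=U$. For a group $X$ we write $X'$ for its commutator subgroup and $t(X)$ for its set of elements of finite order.

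Group algebras with an $FC$-group of units were studied by Sehgal and Zassenhaus [1], Polcino Milies [2], and Cliff and Sehgal [3]. Bovdi [4] extended the characterization to infinite twisted group algebras, in three separately proved theorems. He also showed that $t(\Delta U)'$ consists of unipotent elements central in $\Delta U$, and that it is trivial under an assumption on the characteristic. In [5] he carried the first of these two facts over to a wider class of algebras, and proved that $t(\Delta U)$ is abelian over every infinite field. Related results for algebras and orders are in [6].

Here all the theorems of [4] are derived from one identity (Lemma 1). Theorem 1 says that $t(\Delta U)$ is abelian whenever $R$ is infinite, which contains Theorems 1 and 2 of [4] and their Corollary. Theorem 2 is a criterion for the $FC$ property with no restriction on $K$. It quickly gives Theorems 3–5, which are the theorems with the same numbers in the arXiv version of [4]. Their statements there need some adjustments, which are explained at the end of Section 3.

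The proof needs neither Scott's theorem on conjugates in division rings nor Passman's theorem on nil ideals. It also avoids the induction on the nilpotency index, the lifting of idempotents and the chains of idempotents in [4], and it replaces three sufficiency proofs by one.

Several ingredients are borrowed. Lemma 1 merges two devices of [4, 5]: conjugation by $1+sa$ with $a$ nilpotent, and conjugation by $a-\alpha$ with $\alpha$ a scalar. The nilpotent case of Lemma 2 is [5, Lemma 1]. The finite case of Lemma 3 is a special case of a theorem of Herstein [7]. The leading-term argument of Lemma 4 goes back to Higman [8]; it is used in [4], as are the units $1-e+eu_g$. All of these arguments are given in full below.

## 2. The $FC$-center of the unit group

From now on $R$ is infinite, or equivalently $\overline G$ is infinite. Subalgebras contain $1$, and $[\beta,\gamma]=\beta^{-1}\gamma^{-1}\beta\gamma$. Let $\nabla$ be the set of elements of $R$ with finitely many conjugates under $U$. This is a subalgebra, and it contains $\Delta U$.

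We use Neumann's theorem [9]: in an $FC$-group $X$, the set $t(X)$ is a locally finite normal subgroup and $X/t(X)$ is torsion-free abelian. We also use the Fitting decomposition:

**(F)** *If $w$ is algebraic over $K$, then $K[w]$ contains an idempotent $e$ such that $we$ is nilpotent and $w(1-e)$ is invertible in $K[w](1-e)$. In particular, in an algebraic algebra whose only idempotents are $0$ and $1$, every element is nilpotent or invertible.*

**Lemma 1.** *Let $a,x\in\nabla$ and let $S$ be an infinite subgroup of $\overline G$. Suppose that for each $s\in S$ commuting with $a$ we can write $s-a=vz$, where $v\in U$ and $z$ commutes with $x$. Then $ax=xa$.*

**Proof.** Passing to a subgroup of finite index, we may assume that $S$ centralizes $a$ and the finitely many conjugates of $x$. Given $s\in S$, write $s-a=vz$ and put $y=vxv^{-1}$. Then $(s-a)x=vxz=y(s-a)$, that is,
$$s(x-y)=ax-ya. \tag{1}$$
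There are only finitely many possible $y$, so for one of them (1) holds for infinitely many $s$.

If $r\ne0$, an equation $sr=r'$ has only finitely many solutions $s=\kappa u_h$. Indeed, for a fixed $g\in\operatorname{supp}r$ we need $hg\in\operatorname{supp}r'$, and then $h$ determines $\kappa$. Hence $x=y$, and (1) becomes $ax=xa$. ∎

**Lemma 2.** *The nilpotent elements and the idempotents of $\nabla$ are central in $\nabla$.*

**Proof.** If $a$ is nilpotent and commutes with $s\in\overline G$, then $s-a$ is a unit. So Lemma 1 applies with $S=\overline G$ and $z=1$. Now let $e,r\in\nabla$ with $e^2=e$. The elements $er(1-e)$ and $(1-e)re$ have square zero, so they commute with $e$ and therefore vanish. Thus $er=ere=re$. ∎

**Lemma 3.** *Every locally finite-dimensional subalgebra $B$ of $\nabla$ is commutative. If $B\cap\overline G$ is infinite, then $B$ is central in $\nabla$.*

**Proof.** The set $S=B\cap\overline G$ is a group, since the inverse of an algebraic unit is a polynomial in that unit. For $w\in B$ and $e$ as in (F) we have
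$$w=\bigl(w(1-e)+e\bigr)\bigl((1-e)+we\bigr).$$
The first factor is a unit, and the second is central in $\nabla$ by Lemma 2. If $S$ is infinite, we take $w=s-a$ with $s\in S$ and $a\in B$. Lemma 1 then shows that $B$ is central in $\nabla$.

If $S$ is finite, then so is $K$, and any two elements of $B$ lie in a finite subalgebra $L$. By Lemma 2, $L$ is the direct sum of the algebras $Le$, where $e$ runs over its primitive idempotents. The nilpotent elements of $Le$ are central, so they form an ideal $J$, and $Le/J$ is a finite division ring by (F). By Wedderburn's theorem it is a field, so its multiplicative group is cyclic. Therefore $Le$ is generated by the central ideal $J$ and one further element, and it is commutative. ∎

**Theorem 1.** *For every infinite twisted group algebra, $t(\Delta U)$ is abelian, $\Delta U$ is metabelian, and the unipotent elements of $\Delta U$ are central in $\Delta U$.*

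**Proof.** By Neumann's theorem $\Delta U/t(\Delta U)$ is abelian, and $t(\Delta U)$ spans a locally finite-dimensional subalgebra of $\nabla$. Apply Lemmas 3 and 2. ∎

## 3. The $FC$ property of the unit group

If $U$ is an $FC$-group, then so are $\overline G$ and $G\cong\overline G/U(K)$. We therefore lose nothing by assuming, **throughout this section, that $G$ is an $FC$-group**. Since
$$u_h^{-1}u_gu_h=\lambda_{h,h^{-1}}^{-1}\lambda_{h^{-1},g}\lambda_{h^{-1}g,h}\,u_{h^{-1}gh},$$
the group $\overline G$ is an $FC$-group exactly when
$$\{\lambda_{h,h^{-1}}^{-1}\lambda_{h^{-1},g}\lambda_{h^{-1}g,h}\mid h\in G\}\ \text{ is finite for each } g\in G. \tag{$*$}$$

Put $T=t(G)$ and $A=K_\lambda T$. Let $E$ be the set of idempotents of $A$, let $N$ be its set of nilpotent elements, and let $NR$ be the span of the products $nr$ with $n\in N$, $r\in R$.

By Neumann's theorem $A$ is locally finite-dimensional and $G/T$ is torsion-free abelian. Hence $G/T$ has a linear order compatible with multiplication (see [10]), and we fix one. The algebra $R$ is graded by $G/T$, with homogeneous components $A\gamma$, $\gamma\in\overline G$.

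**Lemma 4.** *Suppose that $E$ and $NR$ are central in $R$, and let $x\in U$. Then there are orthogonal idempotents $e_1,\dots,e_m\in E$ with sum $1$, units $a_i$ of $A$, and elements $\gamma_i\in\overline G$ such that*
$$x^{-1}rx=\sum_{i=1}^m e_i\,(a_i\gamma_i)^{-1}r\,(a_i\gamma_i)\qquad(r\in R). \tag{2}$$

**Proof.** As $N$ is central, $I=NR$ is a homogeneous nil ideal. Choose a finite-dimensional subalgebra $L$ of $A$ such that every homogeneous component of $x$ and of $x^{-1}$ lies in $L\overline G$, that is, has the form $b\gamma$ with $b\in L$, $\gamma\in\overline G$. Let $e_1,\dots,e_m$ be the primitive idempotents of $L$, and fix $e=e_i$. By (F), applied to $Le$, each component of $ex$ or $ex^{-1}$ either lies in $I$ or is invertible in $Re$.

Discard the components in $I$, and call the remaining sums $y$ and $y'$. Then $yy'\equiv e\pmod I$, so $y$ and $y'$ are nonzero. The highest component of $yy'$ is the product of the highest components of $y$ and $y'$. It is invertible in $Re$, so it is not in $I$, and it must have the same degree as $e$. The same holds for the lowest component. Consequently $y$ is homogeneous.

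Thus $y=ea_i\gamma_i$ with $a_i$ a unit of $A$ and $\gamma_i\in\overline G$, and $ex=ea_i\gamma_i(1+n)$ for some $n\in I$. Since $1+n$ is a central unit, (2) follows. ∎

**Theorem 2.** *Let $R=K_\lambda G$ be infinite. Then $U$ is an $FC$-group if and only if $(*)$ holds and*

* (a) *$E$ and $NR$ are central in $R$;*
* (b) *$A$ is finite or central in $R$;*
* (c) *the set $E(1-c)=\{e(1-c)\mid e\in E\}$ is finite for every $c\in\overline G'$.*

*In that case $A$ is commutative.*

**Proof. Necessity.** We have already noted $(*)$. Since $U$ spans $R$, we have $\nabla=R$. By Lemma 2, $E$ and $N$ are central. Then $NR$ consists of nilpotent elements, so it is central too. Lemma 3 gives (b) and the commutativity of $A$, because $A\cap\overline G$ is infinite whenever $A$ is.

For $\beta,\gamma\in\overline G$ and $e\in E$, the element $x=1-e+e\gamma$ is a unit, and
$$x^{-1}\beta x=\beta\bigl(1-e(1-[\beta,\gamma])\bigr).$$
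So (c) holds when $c$ is a commutator. It extends to products of commutators because $e(1-cd)=e(1-c)+c\,e(1-d)$.

**Sufficiency.** As $\overline G$ spans $R$, it is enough to show that each $\beta\in\overline G$ lies in $\nabla$. Take $x\in U$ and apply (2) with $r=\beta$.

If $A$ is finite, then $x^{-1}\beta x$ lies in the finite set $A\beta$, since $G/T$ is abelian. If $A$ is central, the $a_i$ cancel, and
$$x^{-1}\beta x=\beta\sum_i e_i[\beta,\gamma_i]=\beta\Bigl(1-\sum_c f_c(1-c)\Bigr).$$
Here $c$ runs over the set $\{[\beta,\gamma]\mid\gamma\in\overline G\}$, which is finite by $(*)$ and does not depend on $x$. The idempotent $f_c\in E$ is the sum of those $e_i$ with $[\beta,\gamma_i]=c$. By (c), the right-hand side takes only finitely many values. ∎

It remains to translate this criterion into the three cases of [4].

**Lemma 5.** *Let $H$ be a subgroup of $T$ with no element of order $\operatorname{char}K$, and suppose that $B=K_\lambda H$ is commutative. Then $B$ has no nonzero nilpotent elements. If $f\in B$ is an idempotent and $Bf$ has finitely many idempotents, then $Bf$ is a direct sum of finitely many fields.*

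**Proof.** Each element of $B$ lies in $K_\lambda F$ for a finite subgroup $F$ of $H$. This algebra is commutative, and it is semisimple by Maschke's theorem, which proves the first claim. For the second, write $f$ as a finite sum of orthogonal primitive idempotents $e$. Each $Be$ is a field by (F). ∎

**Theorem 3.** *Let $R$ be infinite and noncommutative, let $\operatorname{char}K=p$, and let $T$ contain an element of order $p$. Assume that $K$ is perfect, or that $u_g^{p^k}$ is algebraic over the prime field whenever $g$ has order $p^k$. Then $U$ is an $FC$-group if and only if*

1. *$p=2$ and $|G'|=|\overline G'|=2$;*
2. *$T$ is central in $G$ and $T=G'\times H$, where $H$ has no element of order $2$;*
3. *$K_\lambda H$ is a direct sum of finitely many fields.*

*These conditions imply $(*)$.*

**Proof.** We first note a consequence of $|\overline G'|=2$. In that case $\overline G$ is an $FC$-group, so $(*)$ holds, and $\overline G'$ is central. If $h\in G$ has odd order $m$, then $[u_h,\gamma]=[u_h,\gamma]^m=[u_h^m,\gamma]=1$ for all $\gamma\in\overline G$. Thus $u_h$ is central in $R$.

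**Necessity.** Let $g\neq1$ be any element of $p$-power order $m$. The scalar $u_g^m$ lies in a perfect subfield of $K$, so $v^m=1$ for some scalar multiple $v$ of $u_g$. Then $n=1-v$ is nilpotent.

For $\beta,\gamma\in\overline G$, condition (a) gives $n\beta\gamma=\gamma n\beta=n\gamma\beta$. So $nc=n$ for every commutator $c$ of $\overline G$, that is,
$$c-vc=1-v .$$
If $c\ne1$, comparing terms gives $c=-v$ and $v^2=1$. Such a $c$ exists because $R$ is noncommutative. Therefore $p=2$, $\overline G'=\{1,v\}$ and $G'=\{1,g\}$, and $g$ is the only nontrivial $2$-element of $G$.

The elements of odd order are central by the opening remark. They form a subgroup $H$ with $T=G'\times H$, and $K_\lambda H$ is commutative. An idempotent $e\in K_\lambda H$ is determined by $e(1-v)$, since $e$ and $ev$ have disjoint supports. So (c) shows that $K_\lambda H$ has finitely many idempotents, and Lemma 5 gives condition 3.

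**Sufficiency.** Let $\overline G'=\{1,v\}$; the image of $v$ generates $G'$. By the opening remark,
$$A=K_\lambda H\oplus K_\lambda H(1+v)$$
is central. For $a,b\in K_\lambda H$ we have $(a+b(1+v))^2=a^2$. Hence $N=A(1+v)$, and $E\subseteq K_\lambda H$ is finite. Finally, $(1+v)v=1+v$ gives $(1+v)\beta\gamma=(1+v)\gamma\beta$ for all $\beta,\gamma\in\overline G$. So $NR=(1+v)R$ is central, and Theorem 2 applies. ∎

**Theorem 4.** *Let $R$ be infinite, let $T$ have no element of order $\operatorname{char}K$, and let $E$ be finite. Then $U$ is an $FC$-group if and only if*

1. *$E$ is central in $R$;*
2. *$(*)$ holds;*
3. *$A$ is a direct sum of finitely many fields;*
4. *$A$ is finite or central in $R$.*

**Proof.** Necessity follows from Theorem 2 and Lemma 5. Conversely, condition 3 gives $N=0$, and (c) holds because $E$ is finite. So Theorem 2 applies. ∎

**Theorem 5.** *Let $R$ be noncommutative, let $T$ have no element of order $\operatorname{char}K$, and let $E$ be infinite. Then $U$ is an $FC$-group if and only if*

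1. *$A$ is central in $R$ and has a minimal idempotent;*
2. *$(*)$ holds;*
3. *$\overline G'\cong G'$, and either $G'$ is finite, or $G'\cong\mathbb Z(q^\infty)$ for a prime $q\neq\operatorname{char}K$ and, for some $n$, the field $K$ has no primitive $q^n$-th root of unity;*
4. *for each finite subgroup $H$ of $\overline G'$, the element $e_H=\frac1{|H|}\sum_{h\in H}h$ is a nonzero idempotent of $A$, and $A(1-e_H)$ is a direct sum of finitely many fields.*

**Proof. Necessity.** Theorem 2 gives $(*)$ and shows that the infinite algebra $A$ is central. Put $C=\overline G'$. As $E$ is infinite, (c) shows that $C$ contains no scalar other than $1$. So $C$ maps isomorphically onto $G'\le T$. In particular, $C$ is a periodic abelian subgroup of $U(A)$ with no element of order $\operatorname{char}K$, and its elements have distinct supports.

For a finite subgroup $H$ of $C$ it follows that $e_H$ is a nonzero idempotent. Every idempotent $e$ of $A(1-e_H)$ satisfies
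$$e=e(1-e_H)=\frac1{|H|}\sum_{h\in H}e(1-h).$$
By (c) there are finitely many such $e$, and Lemma 5 gives condition 4. Since $R$ is noncommutative, we can choose $H\ne1$. Then $A(1-e_H)\neq0$, and the identity of one of its field summands is a minimal idempotent of $A$.

To prove condition 3, we observe that *each $c\in C$ lies in all but finitely many finite subgroups $F$ of $C$.* Indeed, if $c\notin F$, then every element of $F$ occurs in $e_F(1-c)$ with nonzero coefficient. By (c), all such $F$ therefore lie in one finite subset of $C$.

Suppose that $C$ is infinite, and apply the observation to an element of prime order $q$. Only finitely many cyclic subgroups have order prime to $q$. So the $q$-component of $C$ has finite index, and there are infinitely many cyclic $q$-subgroups. By the observation again, each finite subset of $C$ lies in one of them. Thus $C$ is an infinite locally cyclic $q$-group, that is, $C\cong\mathbb Z(q^\infty)$.

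Let $H\le P$ be the subgroups of $C$ of orders $q$ and $q^n$. If $K$ has a primitive $q^n$-th root of unity, then the span of $P$ is a direct sum of $q^n$ copies of $K$, and $q^n-q^{n-1}$ of them lie in $A(1-e_H)$. By condition 4 this is impossible for large $n$.

**Sufficiency.** Lemma 5 gives $N=0$, so (a) and (b) hold. Let $c\in\overline G'$. The group $H=\langle c\rangle$ is finite by condition 3, and $e(1-c)=e(1-e_H)(1-c)$ for every $e\in E$. By condition 4, the idempotent $e(1-e_H)$ takes only finitely many values. So (c) holds, and Theorem 2 applies. ∎

**Remark.** Theorems 3–5 differ from the printed statements in [4] in three respects.

(i) The cocycle condition is printed there with $h\in H$, although Theorems 4 and 5 define no such subgroup. The range needed is $h\in G$, as in $(*)$.

(ii) Theorems 3 and 5 must exclude commutative algebras. These have an $FC$-group of units, but need not satisfy the listed conditions.

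(iii) Theorem 3 is printed with $|G'|=2$ only. The equality $|\overline G'|=2$ is derived in the necessity proof of [4] and used in its sufficiency proof, and it cannot be omitted. To see this, let $Y=\langle y_1,y_2\rangle$, where $z=[y_1,y_2]$ is central of order $6$ and $Y/\langle z\rangle\cong\mathbb Z^2$. Let $\omega$ generate $U(\mathbb F_4)$. Then $R=\mathbb F_4Y/(z^2-\omega)$ is a twisted group algebra of $G=Y/\langle z^2\rangle$, with $\overline G\cong Y$. All the printed conditions hold, with $H=1$, and so does $(*)$. But $n=1+z^3$ is a nonzero nilpotent element of $A$ with $nz=\omega^2n\ne n$. So $ny_1$ does not commute with $y_2$, condition (a) fails, and $U$ is not an $FC$-group.
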